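# Variable-delay feedback control beyond the odd-number limitation: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a modulated delay can stabilize a fixed point or a periodic orbit in a single-channel Pyragas loop with constant gain. Suppose that proportional feedback with the same gain is stable. Under mild nondegeneracy conditions, a stabilizing modulation then exists if and only if the impulse response of the proportional loop takes a negative value. The delay can be kept above any prescribed bound, and the modulation need not be locked to the phase of the orbit. Torsion is not required. In particular, one constant gain acting on one variable suffices for all periodic orbits of the Lorenz attractor.

## I. Introduction

Time-delayed feedback, proposed by Pyragas [1], has been a standard tool of chaos control for more than thirty years. A signal $y=h(\mathbf x)$ is measured and compared with a reference $r$,

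$$\dot{\mathbf x}=\mathbf F\big(\mathbf x,\,k(r-y)\big),\qquad r(t)=y(t-\tau),\tag{1}$$

where $k$ is the gain and $\mathbf F(\mathbf x,0)=\mathbf f(\mathbf x)$ is the free system. The force vanishes on a fixed point, and on an orbit of period $T$ if $\tau$ is a multiple of $T$.

The method has two well-known restrictions. It fails when the product of instability and delay is too large [2], a bound that multiple delays can relax [3]. It also fails for fixed points and driven orbits with an odd number of real unstable modes (positive eigenvalues, or multipliers above one) [4,5]. Autonomous orbits obey a modified form of this odd-number limitation [6], and some can be stabilized by designed gain matrices [7–9].

Gjurchinovski and Urumov introduced a time-dependent delay [10]. Jüngling, Gjurchinovski and Urumov [11] showed experimentally that variable and distributed delays enlarge the control domains and permit very long delays. Their mechanism uses the torsion of the target. For fast modulation the odd-number limitation was proved to remain [12,13]. Ref. [13] reports from simulations that it also persists for slow modulation, for which Ref. [12] had asked for a mathematical theory.

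Other ways around the limitation change the controller, by an unstable degree of freedom [14] or by a periodically switched gain [15–17]. Switching off the gain amounts to setting $\tau=0$, so these act-and-wait schemes are a limiting form of variable delay. For autonomous orbits, Ref. [16] locks the switching to the orbit by an extra perturbation. The most general theorem known to us is due to Sieber [18]: extended delayed feedback stabilizes generic orbits if the full state is measured and the gain consists of short, strong pulses timed to the orbit. He points out that this statement is false for constant gains.

In this work the measured signal and the constant gain are given, and only $\tau(t)$ may be chosen. Sec. II describes the loop and Sec. III states the criterion. Fixed points are treated in Sec. IV and periodic orbits in Sec. V. Sec. VI contains the mechanism and the remaining proofs, and Sec. VII concludes. All results are analytical.

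## II. Control loop

Let $\mathbf F$ and $h$ be $C^2$. The target $\boldsymbol\xi(t)$ is a fixed point, a $T$-periodic orbit of an autonomous system, or a $T$-periodic orbit of a driven system. In the last case $\mathbf F$ also depends $T$-periodically on time. Using the same letters for small deviations, we obtain

$$\dot{\mathbf x}=A(t)\mathbf x+k\mathbf b(t)(r-y),\qquad y=\mathbf c(t)^{\top}\mathbf x.\tag{2}$$

Here $A$ and $\mathbf b$ are the derivatives of $\mathbf F$ with respect to its two arguments, and $\mathbf c=\nabla h$.

Setting $r=0$ in Eq. (2) describes proportional feedback towards a known target. Its matrix is $B=A-k\mathbf b\mathbf c^\top$, with propagator $\Phi(t,s)$. The response of the output to an impulse in the reference is

$$g(t,s)=k\,\mathbf c(t)^\top\Phi(t,s)\,\mathbf b(s),\qquad t\ge s.\tag{3}$$

We make three assumptions.

- **(A1)** The free target has an exponent with positive real part and is nondegenerate. This means $\det A\neq0$ for a fixed point, no multiplier $1$ for a driven orbit, and an algebraically simple multiplier $1$ for an autonomous orbit.
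- **(A2)** Proportional feedback is stable: $\|\Phi(t,s)\|\le Ce^{-\gamma(t-s)}$ with $\gamma>0$.
- **(A3)** For orbits, there is $\delta>0$ with $g(t,s)\ne0$ whenever $0<t-s<\delta$.

Assumption (A3) holds whenever the force is added to the equation of the measured variable, as in Refs. [1,11], since then $g(s,s)=k$. It also holds if a position is measured and its velocity is forced.

## III. Modulation and distribution

We call a reference *admissible* if

$$r(t)=\int y(t-\theta)\,\rho_t(d\theta),\tag{4}$$

where the $\rho_t$ are probability measures on a bounded interval $[0,\tau_{\max}]$, depending measurably on $t$. For orbits they must be concentrated on multiples of $T$. This covers delay distributions, modulated weights and the pure variable delay $r(t)=y(t-\tau(t))$.

"Stable" means locally exponentially stable for the nonlinear system. For an autonomous orbit, every history close to the orbit, at any phase, must converge exponentially to a time shift of $\boldsymbol\xi$.

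**Theorem.** *Assume (A1)–(A3).*

*(a) If $g(t,s)<0$ for some $t>s$, then for every $L>0$ there is a periodic delay $\tau(t)\ge L$ that makes the target stable. For a fixed point it is piecewise linear. For an orbit it is piecewise constant, with values that are multiples of $T$.*

*(b) If $g\ge0$ everywhere, then Eq. (2) has an exponentially growing solution for every admissible reference.*

Assumption (A2) is necessary for long delays, apart from the marginal case. If $B$ has an exponent with positive real part, no periodic admissible reference with sufficiently long delays is stabilizing (Sec. VI E).

## IV. Stabilization of fixed points

### A. Sample and hold

For a fixed point, $g$ depends only on $u=t-s$, and part (a) has an explicit proof. A delay growing with unit slope holds one sample $v$ of the output as the reference. The output then settles at $mv$, where

$$m=\int_0^\infty g(u)\,du=-k\,\mathbf c^\top B^{-1}\mathbf b=1-\frac{\det A}{\det B}.\tag{5}$$

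Thus $m\neq1$, and $m>1$ is exactly the odd-number case.

Choose an integer $j\ge0$ and a bounded interval $E\subset[0,\infty)$. One modulation cycle has $j+1$ stages of length $t_h+L$, with $t_h>\sup E$. In stage $i$, a sample $v_i$ is taken at time $t_h$ after the stage begins. The last sample of the preceding cycle is called $v_0$.

In stages $i\le j$ we use $r=v_{i-1}$. In the final stage we return to $r=v_0$, except at times $u\in E$ before the sampling instant, when we use $r=v_j$. Every delay is at least $L$.

Let $\mathbf x_0$ be the state at the start of the cycle. Up to errors $O(e^{-\gamma t_h})(|v_0|+|\mathbf x_0|)$, we have $v_j=m^jv_0$ and $v_{j+1}=\mu v_0$, with

$$\mu=m+(m^j-1)\int_Eg(u)\,du.\tag{6}$$

The final state is bounded by $C|v_0|+Ce^{-\gamma t_h}|\mathbf x_0|$. The Jacobian of the cycle map on $(v_0,\mathbf x_0)$ therefore has the block form

$$\begin{pmatrix}\mu+o(1)&o(1)\\O(1)&o(1)\end{pmatrix},\qquad t_h\to\infty.$$

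Its eigenvalues tend to $\mu$ and $0$, so it suffices to arrange $|\mu|<1$.

- For $|m|<1$, take $j=0$. This is a plain sawtooth, with $\mu=m$.
- For $m\le-1$, take $j=1$ and $E=[0,u_*]$ with $\int_Eg=m/(1-m)$. This value lies between $m$ and $0$, so $u_*$ exists, and $\mu=0$.
- For $m>1$, pick an interval on which $g<0$. For large $j$ it contains a subinterval $E$ with $\int_Eg=-m/(m^j-1)$. Again $\mu=0$.

This proves part (a) for fixed points.

### B. The diode oscillator

Near the origin, one variable of the circuit model of Ref. [11] decays independently. In scaled time the others obey

$$\dot x=-c_0x-y,\qquad \dot y=x+(a-c_0)y+k(r-y),$$

with $c_0=0.05$. The origin is unstable for $a>2c_0$. For $a>c_0+1/c_0$ it is a saddle with one positive eigenvalue.

The trace and determinant of $B$ show that (A2) holds exactly for $k>a-2c_0$. The response is $g(u)=ke^{-c_0u}\dot\zeta(u)$, where

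$$\ddot\zeta+(k-a)\dot\zeta+\zeta=0,\qquad\zeta(0)=0,\quad\dot\zeta(0)=1.$$

Since $k-a>-2$, the function $\zeta$ either oscillates or rises and decays to zero. In both cases $g$ changes sign.

Hence every gain $k>a-2c_0$ permits control with arbitrarily long delays, for every $a>2c_0$ other than $c_0+1/c_0$. This includes the saddle, where every fixed delay distribution fails [13]. The odd-number limitation therefore does not extend to slow modulation in general.

## V. Stabilization of periodic orbits

### A. Orbits with torsion

For the flip orbits considered in Ref. [11], the sign condition is automatic.

**Corollary 1.** *Assume (A1)–(A3), and suppose that no positive real multiplier of the free orbit has maximal modulus. Then part (a) applies.*

The proof is in Sec. VI E. Such an orbit can be controlled by a variable delay at every gain for which proportional control works, however unstable it is.

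### B. Lorenz system

The usual test case without torsion [8,14] is

$$\dot X=10(Y-X),\quad\dot Y=28X-Y-XZ+k(r-Y),\quad\dot Z=XY-\tfrac83Z.$$

**Corollary 2.** *There is $k_0$ such that, for every $k\ge k_0$, part (a) applies to every periodic orbit satisfying (A1).*

This covers all periodic orbits of the attractor, which are hyperbolic saddles [19]. The modulation depends on the orbit, but the gain does not.

*Proof.* All periodic orbits lie in one bounded absorbing region. The proportional loop is

$$\begin{aligned}\dot x_1&=10(x_2-x_1),\\ \dot x_2&=(28-Z)x_1-(1+k)x_2-Xx_3,\\ \dot x_3&=Yx_1+Xx_2-\tfrac83x_3.\end{aligned}$$

For $V=\frac12(Mx_1^2+x_2^2+x_3^2)$ we find

$$\dot V=-10Mx_1^2+Yx_1x_3-\tfrac83x_3^2+(10M+28-Z)x_1x_2-(1+k)x_2^2.$$

Choosing first $M$ and then $k$ large makes this negative definite, uniformly over all orbits. This gives (A2), and (A3) holds since $g(s,s)=k$.

Let $X^2$ take its maximum, which is positive, at time $s$. From $\ddot X+11\dot X=10(27-Z)X$ we get $Z(s)\ge27$. The quantity $Q=Z-X^2/20$ obeys $\dot Q=-\frac83Q+\frac{13}{15}X^2$, so $Q\le\frac{13}{40}X(s)^2$. Hence $Z(s)\le\frac38X(s)^2$, and $X(s)^2\ge72$.

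Now $g(t,s)=kx_2(t)$ for the solution with $\mathbf x(s)=(0,1,0)$. Eliminating $x_1$ and $x_3$ gives

$$\dot x_2=-(1+k)x_2+\int_s^tN(t,t')x_2(t')\,dt'.$$

The kernel does not depend on $k$, and its derivatives for $s\le t'\le t\le s+1$ are bounded uniformly over all orbits. Moreover,

$$N(s,s)=10\,(28-Z(s))-X(s)^2\le-62.$$

So $N\le-1$ for $s\le t'\le t\le s+\Delta$, with one $\Delta>0$ for all orbits.

Suppose $x_2\ge0$ on this interval. Then $\omega=x_2/\int_s^tx_2\,dt'$ is nonnegative and satisfies $\dot\omega\le-\omega^2-(1+k)\omega-1$. It follows that

$$\Delta\le\int_0^\infty\frac{d\omega}{\omega^2+(1+k)\omega+1},$$

which is false for large $k$. Thus $g$ takes a negative value. ∎

### C. Diagonal coupling

The theory in Ref. [11] uses equal feedback in all variables,

$$\dot{\mathbf x}=\mathbf f(\mathbf x)+k\big(\mathbf x(t-\tau(t))-\mathbf x\big).\tag{7}$$

For this coupling, torsion is exactly the right condition.

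**Proposition.** *Let an orbit satisfy (A1), and let $k$ exceed the real parts of all its exponents. If no multiplier is real and larger than one, then for every $L$ a periodic delay $\tau(t)\ge L$, with values in multiples of $T$, stabilizes it in Eq. (7). Otherwise every admissible reference leaves a growing solution.*

For constant delay, the negative half is the any-number limitation of Ref. [5]. The proof is in Sec. VI F.

## VI. Mechanism of stabilization

Secs. VI A–D prove part (a) for orbits. The plan is to build, from recorded outputs alone, a reference that is almost free of the perturbation.

Let $\mathcal H$ be the space of real $T$-periodic $L^2$ functions. Define

$$(D_uv)(\theta)=g(\theta,\theta-u)\,v(\theta-u),\qquad G_q=\int_0^\infty q(u)D_u\,du,\tag{8}$$

where $q:[0,\infty)\to[0,1]$ is uniformly continuous. Write $G$ for the case $q\equiv1$. Then $Gv$ is the periodic output produced by the periodic reference $v$.

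By (A2), each $G_q$ has a bounded kernel on the circle and is compact. The family $D_u$ is strongly continuous in $u$.

The equation $Gv=v$ says that the force vanishes, so that $v$ is the output of a $T$-periodic solution of the free linear system. By (A1) and (A2), the kernel of $I-G$ is spanned by $v_0=\mathbf c^\top\dot{\boldsymbol\xi}\ne0$ in the autonomous case. It is zero in the driven case.

Linearizing about $\boldsymbol\xi(t+\varphi)$ replaces each of these operators $R$ by its conjugate $R^\varphi$ under the shift by $\varphi$. All estimates below are uniform in $\varphi$. For driven orbits only $\varphi=0$ is needed.

### A. Recording and replay

We may take $L$ to be a multiple of $T$. A *tape* is the periodic extension of a finite sum

$$w(\theta)=\sum_ja_j(\theta)\,y(\theta+jT),\qquad0\le\theta<T,$$

with measurable weights $a_j\ge0$ summing to one. It is *ready* once all periods used in it ended at least $L$ ago. Any time-dependent convex combination of ready tapes is an admissible reference with delays at least $L$.

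A *program* lasts a finite number of periods and starts from a ready tape $v$ and an arbitrary state $\mathbf x_0$. As references it uses convex combinations of $v$ and of ready tapes recorded since its start. It ends by naming one such combination as its result $w$. All weights are fixed in advance. A new tape can always be made ready by playing $v$ for a further time $L$.

Let $\mathcal S$ be the set of bounded operators $R$ with the following property. For every $\varepsilon>0$, some program achieves

$$\|w-R^\varphi v\|\le\varepsilon\,(\|v\|+|\mathbf x_0|)\quad\text{for all }v,\ \mathbf x_0,\ \varphi.\tag{9}$$

**Lemma 1.** *The set $\mathcal S$ contains $I$, is norm closed and convex, and is closed under products. For $R_1,R_2\in\mathcal S$,*

$$G_qR_1+(G-G_q)R_2\in\mathcal S.\tag{10}$$

*Proof.* The first two properties follow from the definition. For a fixed program, the final state and tape are bounded by $M(\|v\|+|\mathbf x_0|)$ with some $M$. We may therefore run a second program after it, with accuracy $\varepsilon/M$. Running the second program on $w$ gives products. Running it on $v$ and mixing the two results gives convex combinations.

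For Eq. (10), first produce tapes $w_1,w_2$ approximating $R_1^\varphi v$ and $R_2^\varphi v$. Divide the period into $J$ equal cells and make one run for each cell. Let $t_*$ be a starting time of that cell, at least $t_h$ after the run begins, and use

$$r(s)=q(t_*-s)\,w_1(s)+\big(1-q(t_*-s)\big)w_2(s),$$

with $q(u)=q(0)$ for $u<0$.

Let $\mathbf x_1$ be the state before the first run. Since $|r|\le|w_1|+|w_2|$, the state stays bounded by $C(\|w_1\|+\|w_2\|+|\mathbf x_1|)$ during all runs, with $C$ independent of $J$ and $t_h$. On $[t_*,t_*+T/J)$ the output therefore equals $G_q^\varphi w_1+(G^\varphi-G_q^\varphi)w_2$, up to an error

$$C'\big(e^{-\gamma t_h}+\omega_q(T/J)\big)\big(\|w_1\|+\|w_2\|+|\mathbf x_1|\big),$$

where $\omega_q$ is the modulus of continuity of $q$. Join these $J$ pieces into one tape by indicator weights, and take $J$ and $t_h$ large. ∎

In particular $G\in\mathcal S$. Iterating $G$ alone is the Picard iteration used in control-based continuation [20]. Eq. (10) supplies the additional freedom that we need.

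### B. Reversal of growing directions

Let $\mathcal K$ be the closed convex cone of compact operators $K$ such that $R+tK\in\mathcal S$ for all $R\in\mathcal S$ and $t\ge0$. We use a standard property of such recession cones:

$$R_n\in\mathcal S,\quad t_n\to\infty,\quad R_n/t_n\to K\text{ compact}\quad\Longrightarrow\quad K\in\mathcal K.\tag{11}$$

Indeed, $(1-t/t_n)R+(t/t_n)R_n$ lies in $\mathcal S$ and tends to $R+tK$.

**Lemma 2.** *If $g$ takes a negative value, then $\mathcal K$ is a linear space. It is invariant under left multiplication by $\mathcal S$.*

*Proof.* Let $K\in\mathcal K$. For $R\in\mathcal S$ we have $R(I+tK)\in\mathcal S$, so $RK\in\mathcal K$ by (11). Eq. (10) with $R_1=I+tK$ and $R_2=I$ gives $G+tG_qK\in\mathcal S$, so $G_qK\in\mathcal K$.

Let $q$ concentrate at $u$. Then $G_q/\int q\to D_u$ strongly. Since $K$ is compact, the products with $K$ converge in norm, and $D_uK\in\mathcal K$.

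Let $\mathcal P$ be the set of continuous periodic functions $p$ for which multiplication by $p$ maps $\mathcal K$ into itself. It contains the nonnegative constants and is closed under sums, products and uniform limits. We must show that $-1\in\mathcal P$.

If $u_1+\dots+u_n$ is a multiple of $T$, then $D_{u_1}\cdots D_{u_n}$ is multiplication by the function

$$\theta\mapsto g(t_0,t_1)\,g(t_1,t_2)\cdots g(t_{n-1},t_n),\qquad t_0=\theta,\quad t_i=t_{i-1}-u_i.$$

This function belongs to $\mathcal P$.

For each $\theta$, one such function is negative at $\theta$. To see this, note that by (A3) $g$ has a constant sign for steps shorter than $\delta$. If that sign is negative, use an odd number of short steps. If it is positive, go back by short steps to a phase where a negative step is available, take that step, and complete the loop by short steps.

By compactness there are $p_1,\dots,p_n\in\mathcal P$ and $\varepsilon>0$ with $\min_ip_i\le-\varepsilon$ everywhere. For $\nu>0$ put

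$$p=\sum_ip_i\exp\Big(\nu\sum_{j\ne i}p_j\Big)=\exp\Big(\nu\sum_jp_j\Big)\sum_ip_ie^{-\nu p_i}.$$

The first form shows that $p\in\mathcal P$, by the exponential series. In the last sum, every term is at most $1/\nu$ and one term is at most $-\varepsilon$. So $p<0$ everywhere if $\nu>n/\varepsilon$.

Finally, $e^{tp}-1=\sum_{j\ge1}(tp)^j/j!$ lies in $\mathcal P$ and tends uniformly to $-1$ as $t\to\infty$. ∎

### C. Removal of the unstable modes

**Lemma 3.** *There is a compact $R_0\in\mathcal S$ for which $1$ is not an eigenvalue in the driven case, and is an algebraically simple eigenvalue with eigenvector $v_0$ in the autonomous case.*

*Proof.* In the driven case take $R_0=G$. In the autonomous case, the Fredholm alternative shows that the range of $I-G$ is the kernel of a nonzero bounded functional $\ell$.

We claim that $\ell(G_qv_0)\ne0$ for some $q$. Otherwise, taking $q(u)=\min(u/u_*,1)$ and letting $u_*\to\infty$, we find $\int_0^\infty uD_uv_0\,du=(G-I)v$ for some $v\in\mathcal H$. The reference $r(t)=tv_0(t)+v(t)$ then satisfies

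$$\int_{-\infty}^tg(t,s)r(s)\,ds=r(t).$$

The corresponding state $\mathbf x(t)=k\int_{-\infty}^t\Phi(t,s)\mathbf b(s)r(s)\,ds$ solves the free linear system and obeys $\mathbf x(t+T)-\mathbf x(t)=T\dot{\boldsymbol\xi}(t)$. This is a Jordan chain for the multiplier $1$, contrary to (A1).

For this $q$ and small $\varepsilon>0$, set $R_0=G_{\varepsilon q}G+G-G_{\varepsilon q}$. It lies in $\mathcal S$ by Eq. (10), and

$$I-R_0=(I+\varepsilon G_q)(I-G).$$

The kernel is spanned by $v_0$. The vector $v_0$ lies in the range only if $\ell\big((I+\varepsilon G_q)^{-1}v_0\big)=0$. This expression has nonzero derivative at $\varepsilon=0$, so it does not vanish for small $\varepsilon>0$. ∎

Let $P_1$ be the spectral projector of $R_0$ for the eigenvalue $1$, with $P_1=0$ in the driven case. Let $P_+$ be the finite-rank projector for the real eigenvalues above $1$, and put $P_-=I-P_1-P_+$.

**Lemma 4.** *If $g$ takes a negative value, then $P_1\in\mathcal S$.*

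*Proof.* Only finitely many eigenvalues $\mu$ of $R_0$ satisfy $|\mu|\ge1$ and $\mu\notin[1,\infty)$. For each of them choose $n\ge1$ with $\operatorname{Re}\mu^n\le0$. The polynomial

$$z^{2n}-2\operatorname{Re}(\mu^n)z^n+|\mu|^{2n}$$

has nonnegative coefficients and vanishes at $\mu$. (Multiples with nonnegative coefficients are a classical device, going back to Poincaré.) Let $p(z)$ be $z$ times the product of these polynomials, normalized to $p(1)=1$.

Then $W=p(R_0)\in\mathcal S$ by Lemma 1. We have $|p(z)|\le|z|$ in the unit disk and $p(z)>1$ for real $z>1$. Hence

$$W^j=P_1+W^jP_++W^jP_-,\qquad\|W^jP_-\|\to0,\tag{12}$$

and all eigenvalues of $W$ on the range of $P_+$ exceed $1$.

Let $\mathcal A$ be the finite-dimensional span of the operators $W^jP_+$, $j\ge0$. By Lemma 2, $\mathcal J=\mathcal A\cap\mathcal K$ is a linear subspace invariant under multiplication by $W$. Fix a complement of $\mathcal J$ in $\mathcal A$, and write $W^jP_+=J_j+K_j$ with $J_j\in\mathcal J$ and $K_j$ in the complement.

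Suppose $P_+\notin\mathcal J$. Multiplication by $W$ on $\mathcal A/\mathcal J$ has only eigenvalues above $1$, so $\|K_j\|\to\infty$. Since $-J_j\in\mathcal K$,

$$W^j-J_j=K_j+P_1+W^jP_-\in\mathcal S.$$

By (11), a limit point of $K_j/\|K_j\|$ lies in $\mathcal K$, and hence in $\mathcal J$. It is also a unit vector of the complement, which is impossible.

Therefore $P_+\in\mathcal J$, and $-W^jP_+\in\mathcal K$ for all $j$. Eq. (12) gives $P_1+W^jP_-\in\mathcal S$, and we let $j\to\infty$. ∎

### D. Closing the cycle

Let $\eta$ be a continuous history of the state on $[-L-T,0]$, with the supremum norm. Take the output on $[-L-T,-L)$ as the tape $v$, and run a program for $P_1$ with accuracy $\varepsilon$. Then play its result for a long time, ending at a multiple $T_m\ge L+T$ of $T$. Repeat this cycle periodically.

Let $U$ map $\eta$ to the history at time $T_m$. Write $\boldsymbol\xi_\varphi$ for the history of $\boldsymbol\xi(\cdot+\varphi)$. The periodic response to the reference $P_1^\varphi v$ is a multiple of $\dot{\boldsymbol\xi}_\varphi$. If the last replay is long enough, (A2) thus gives

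$$\operatorname{dist}\big(U\eta,\ \mathbb R\dot{\boldsymbol\xi}_\varphi\big)\le C\varepsilon\|\eta\|,$$

with $C$ independent of the program. Also $U\dot{\boldsymbol\xi}_\varphi=\dot{\boldsymbol\xi}_\varphi$, because the force vanishes on periodic signals. For small $\varepsilon$, the map induced by $U$ on the quotient by $\dot{\boldsymbol\xi}_\varphi$ has norm at most $1/2$. In the driven case, replace this line by $\{0\}$ throughout.

*A single delay.* So far the reference is a finite sum $\sum_na_n(t)y(t-nT)$. We replace it by fast switching, using the averaging idea of Ref. [21]. Divide each period into $J$ equal cells. Within each cell, use the delay $nT$ for a time equal to the integral of $a_n$ over the cell. Call the resulting map $U_J$.

The difference between $a_n$ and the new indicator weight has zero mean on each cell. Its integral against a Lipschitz function is therefore $O(1/J)$, and Gronwall's inequality yields

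$$\|(U_J-U)\eta\|\le C'\|\eta\|_{\rm Lip}/J.$$

Moreover, $U_J$ maps continuous histories to Lipschitz histories with a bound $M$ independent of $J$. Consequently, for fixed $j$,

$$U_J^{j+1}-U^jU_J=\sum_{i=0}^{j-1}U^i(U_J-U)U_J^{j-i}=O(1/J)$$

in operator norm. The quotient norm of $U_J^{j+1}$ is at most $2^{-j}M+O(1/J)$. Choosing first $j$ and then $J$ makes it at most $1/2$ for all $\varphi$.

*Nonlinear stability.* Let $\Pi$ be the nonlinear map over $j+1$ cycles. It fixes every $\boldsymbol\xi_\varphi$, with derivative $U_J^{j+1}$. Let $\eta$ have a small distance $d$ from this closed curve of histories, attained at $\boldsymbol\xi_\varphi$. Since $\mathbf F$ and $h$ are $C^2$,

$$\Pi(\eta)=\boldsymbol\xi_\varphi+s\dot{\boldsymbol\xi}_\varphi+e+O(d^2)=\boldsymbol\xi_{\varphi+s}+e+O(d^2),$$

with $s=O(d)$ and $\|e\|\le d/2$. Each step reduces the distance to at most $3d/4$ and moves the history by $O(d)$. The solution therefore converges exponentially to a time shift of $\boldsymbol\xi$. For a driven orbit the same argument holds with $s=0$. This completes the proof of part (a). ∎

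### E. Failure of control

*Proof of part (b).* Let $g\ge0$, and put $G^{(\beta)}=\int_0^\infty e^{-\beta u}D_u\,du$. Take a free Floquet solution whose exponent has the largest real part $\alpha>0$. Its output is nonzero by (A2) and satisfies $y(t)=\int_{-\infty}^tg(t,s)y(s)\,ds$. The periodic function $v=e^{-\alpha t}|y|$ therefore obeys

$$v\le G^{(\alpha)}v.\tag{13}$$

For a fixed point, $v$ is a positive constant. For an orbit, (A3) shows that finitely many applications of $G^{(\alpha)}$ make $v$ strictly positive, and they preserve (13). In both cases we obtain $v>0$ with $v\le G^{(\alpha)}v<Gv$. By continuity,

$$v<e^{-\beta\tau_{\max}}G^{(\beta)}v\quad\text{for some }\beta>0.$$

Set $z(t)=e^{\beta t}v(t)$ and $r_0=e^{-\beta\tau_{\max}}z$. The output driven by $r_0$ from $t=-\infty$ is strictly larger than $z$. Use the corresponding state for $t\le0$ as the initial history.

As long as $y\ge z$, every admissible reference satisfies $r\ge r_0$. Since $g\ge0$, the output is then at least the one driven by $r_0$, and so is strictly larger than $z$. There can be no first time with $y=z$, and $y$ grows exponentially. ∎

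*Proof of Corollary 1.* Suppose $g\ge0$. By (13), the spectral radius of $G^{(\alpha)}$ on continuous periodic functions is at least $1$. The spectral radius of the compact operator $G^{(\beta)}$ is continuous in $\beta$ and tends to zero as $\beta\to\infty$. So it equals $1$ for some $\beta\ge\alpha$.

By the Krein–Rutman theorem, a compact positive operator with positive spectral radius has that radius as an eigenvalue. Thus $G^{(\beta)}w=w$ for some $w\ne0$, and $e^{\beta t}w(t)$ is the output of a free solution with multiplier $e^{\beta T}$. This multiplier is positive and of maximal modulus, contrary to the hypothesis. ∎

*Unstable proportional loop.* Suppose that $B$ has an exponent with real part above $\beta>0$, where $\beta$ is not the real part of any exponent. Let $\mathbf x_u$ be a corresponding solution of $\dot{\mathbf x}=B\mathbf x$. Use the norm $\sup_{t\le0}e^{-\beta t}|\mathbf x(t)|$.

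The inhomogeneous equation with matrix $B$ has a bounded solution operator $\mathcal N$ in this norm: integrate the modes below $\beta$ from $-\infty$ and the others from $0$. If all delays are at least $L$, the map $\mathbf x\mapsto k\mathbf br$ has norm $O(e^{-\beta L})$.

For large $L$, the equation $\mathbf x=\mathbf x_u+\mathcal N(k\mathbf br)$ thus has a nonzero solution. It solves Eq. (2) and decays exponentially as $t\to-\infty$. The propagator of Eq. (2) is therefore unbounded, which excludes stability. ∎

### F. Diagonal coupling

For Eq. (7), assumption (A2) holds, and Lemma 1 and Sec. VI D apply unchanged to vector signals.

If $Gv=mv$ with real $m>1$ and $v\neq0$, then $\dot v=(A-k+k/m)v$. The free orbit then has the real multiplier $e^{kT(1-1/m)}>1$. If $(G-I)v=\dot{\boldsymbol\xi}$, then $Gv+kt\dot{\boldsymbol\xi}$ solves the free linear system, which contradicts (A1).

Without real multipliers above one, we may therefore take $R_0=G$, and $P_+=0$. Eq. (12), whose derivation does not use Lemma 2, gives $P_1\in\mathcal S$ directly. Sec. VI D then gives stability.

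Conversely, let $e^{\lambda T}>1$ be a real multiplier. Let $\boldsymbol\psi$ be the periodic adjoint Floquet vector, with $\dot{\boldsymbol\psi}=(\lambda-A^\top)\boldsymbol\psi$. Then $y=\boldsymbol\psi^\top\mathbf x$ obeys the scalar equation $\dot y=\lambda y+k(r-y)$. Its response $ke^{(\lambda-k)u}$ is positive, so part (b) gives a growing solution. This proves the Proposition. ∎

### G. Interpretation

In Ref. [11], the rotation of a perturbation supplies opposite signs, which the delay distribution averages out. A perturbation without torsion has no opposite sign in its own past. A slow modulation can create one by first letting the perturbation grow and then playing the amplified copy into a negative lobe of $g$. The small original and the inverted copy then cancel. If $g\ge0$, no such inversion is possible.

## VII. Conclusions

For a nondegenerate single-channel loop with stable proportional feedback, variable-delay control is possible exactly when the impulse response takes a negative value. The long-delay control observed in Ref. [11] thus extends to arbitrarily strong instabilities and to targets without torsion. Unlike the construction of Ref. [18], it keeps the given scalar signal and constant gain and requires no timing relative to the orbit.

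The result establishes existence. The modulation is designed from the linear response, and the period must be known. We have no bounds on the required memory, the basin of attraction or the tolerance to noise. These may be unfavorable in the odd-number case, where perturbations are amplified before they are cancelled. Marginally stable proportional loops, orbits violating (A3) and general gain matrices are not classified here.
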